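# Sharp logarithmic stability for the Oseen and Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal rate in the global quantitative form of the Fabre–Lebeau unique continuation theorem. Under an $H^s$ bound, the velocity is recovered in $L^2$ at the rate $|\log\varepsilon|^{-s}$, either from its values on a set of positive measure or from Cauchy data. For $s=2$ this doubles the exponent of Badra, Caubet and Dardé. The rate holds in $C^{1,\mathrm{Dini}}$ domains, the Dini condition cannot be dropped, and a single-logarithmic rate holds in every Lipschitz domain. The best constant grows exponentially with the $L^\infty$ norm of the drift. For Navier–Stokes solutions, in contrast, the constant is independent of the Reynolds number $\mathrm{Re}$ once $|\log\varepsilon|\ge C\,\mathrm{Re}^2$.

## 1. Introduction

### 1.1 Known results

Let $\Omega\subset\mathbb R^N$ be a bounded connected open set. Consider the Oseen system, with viscosity normalized to one,
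$$-\Delta v+(z_1\cdot\nabla)v+(v\cdot\nabla)z_2+\nabla p=f,\qquad \operatorname{div}v=d. \tag{1}$$
Put $\mathfrak m=\max\{1,\|z_1\|_{L^\infty},\|\nabla z_2\|_{L^r}\}$, where $r>2$ if $N=2$ and $r=N$ if $N\ge3$. Let $\varepsilon$ bound the data, let $M$ be an a priori bound on the solution, and set
$$L=\log(1+M/\varepsilon).$$

Unique continuation for the Stokes system with bounded drift is due to Fabre and Lebeau [FL]. Improving on [BEG], Badra, Caubet and Dardé [BCD] proved
$$\|v\|_{L^2}\le Ce^{e^{\mathfrak m}}\frac ML,\qquad \|\operatorname{curl}v\|_{L^2}+\|p-d\|_{L^2}\le Ce^{e^{\mathfrak m}}\frac M{L^{1/2}}. \tag{2}$$
They assume $N\in\{2,3\}$, $\partial\Omega\in C^2$ and $\|v\|_{H^2}+\|p\|_{H^1}\le M$. The data are Cauchy data in $H^{3/2}\times H^{1/2}$ or, for the first estimate, the velocity on an open set. They deduce the same bounds for differences of Navier–Stokes solutions.

I know of no better global rate for (1). The closest other results are these.

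- Choulli and Takase [CT] obtain the exponents $1$ in $L^2$ and $1/2$ in $H^1$ under an $H^2$ bound. They treat scalar equations, and the Stokes system with Lipschitz drift and additional pressure data.
- For the Laplacian, Phung [Ph] (smooth domains) and Bourgeois [Bo] ($C^{1,1}$ domains) obtain every exponent below $1$ in $H^1$.
- For scalar equations in Lipschitz domains, a single logarithm is known for $C^{1,\alpha}$ solutions [BD], and a double logarithm for $H^2$ solutions [Ch]. A single logarithm for $H^2$ solutions is listed as open in [CT].
- Local three-ball inequalities for the Stokes system are proved in [LW]. Propagation of smallness from measurable sets is known for scalar equations [LM, MZ], and for the Stokes system in an analytic setting [CSZ].

### 1.2 The main theorem

Write $\|\cdot\|_S$ for the $L^2(S)$ norm, $\|\cdot\|=\|\cdot\|_\Omega$, and $u_S$ for the mean of $u$ over $S$. Put $\operatorname{curl}v=(\partial_jv_k-\partial_kv_j)_{j<k}$ and $\sigma(v,p)=\nabla v+\nabla v^T-pI$.

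Let $N\ge2$, and let $\omega:(0,\infty)\to(0,\infty)$ be bounded, concave and nondecreasing. A Lipschitz domain has *modulus* $\omega$ if the functions $g$ describing its boundary in a finite atlas satisfy $|\nabla g(x')-\nabla g(y')|\le\omega(|x'-y'|)$ a.e. Every Lipschitz domain has a constant modulus. The class $C^{1,\mathrm{Dini}}$ corresponds to $\int_0^1\omega(t)\,dt/t<\infty$.

We consider weak solutions $(v,p)\in H^1(\Omega)\times L^2(\Omega)$ of
$$-\Delta v+\mathcal Bv+\nabla p=f,\quad \operatorname{div}v=d,\qquad \mathcal Bv=A_1\nabla v+A_2\operatorname{curl}v+Vv. \tag{3}$$
The coefficients are measurable fields of linear maps. We assume that, for some $a,b\ge1$,
$$|A_1|\le a,\qquad |A_2|\le b,\qquad \||V|w\|\le a\|\nabla w\|+b^2\|w\|\quad\text{for all }w\in H^1(\Omega). \tag{4}$$
Set $m=a+b$. The number $\varepsilon>0$ bounds one of two kinds of data.

**(I)** $E\subset\Omega$ is measurable, $|E|>0$, and $\|f\|_{H^{-1}}+\|d\|+\|v\|_E\le\varepsilon$. In this case put $p_*=p_\Omega$.

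**(B)** $\Gamma\subset\partial\Omega$ is nonempty and relatively open, and
$$\|f\|+\|d\|_{H^1}+\|v\|_{H^{1/2}(\Gamma)}+\|\sigma(v,p)n\|_{H^{-1/2}(\Gamma)}\le\varepsilon.$$
In this case put $p_*=0$.

Finally, let
$$\Psi_\lambda(\delta)=\delta\exp\Big(-\lambda\int_\delta^1\frac{\omega(t)}t\,dt\Big).$$

**Theorem 1.** *Let $\Omega$ be a Lipschitz domain with modulus $\omega$, and let $s\ge1$. There are $\lambda=\lambda(\Omega,\omega)$ and $C=C(\Omega,\omega,s,E\text{ or }\Gamma)$ such that, under (3), (4) and either (I) or (B),*
$$\|v\|+\delta\|\nabla v\|+\delta\|p-p_*\|\le C\delta^s\|v\|_{H^s}+\exp\Big(\frac{e^{Ca}}{\Psi_\lambda(\delta)}\Big)\,\varepsilon\qquad\text{for }0<\delta\le\frac1{Cm^2}. \tag{5}$$

We have $\Psi_\lambda(\delta)\ge c\delta^\gamma$ with

- $\gamma=1$ if $\Omega$ is $C^{1,\mathrm{Dini}}$;
- any $\gamma>1$ if $\Omega$ is $C^1$;
- some $\gamma=\gamma(\Omega)$ if $\Omega$ is Lipschitz.

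Fix such a $\gamma$. In the corollaries, constants may also depend on $\gamma$ and $r$.

**Corollary 2 (Oseen).** *Let $(v,p)$ solve (1), with data (I) or (B) and $\|v\|_{H^s}+\|p\|\le M$. Then*
$$\|v\|\le e^{C\mathfrak m}\frac{M}{L^{s/\gamma}},\qquad \|\nabla v\|+\|p-p_*\|\le e^{C\mathfrak m}\frac M{L^{(s-1)/\gamma}}. \tag{6}$$

Under the hypotheses of [BCD], the exponents $1$ and $1/2$ in (2) thus become $2$ and $1$.

**Corollary 3 (Navier–Stokes).** *Let $(z_i,\pi_i)\in H^1\times L^2$, $i=1,2$, solve $-\Delta z+(z\cdot\nabla)z+\nabla\pi=f$, $\operatorname{div}z=d$, with the same $f$ and $d$. Suppose that*
$$\mathrm{Re}:=1+\|z_1\|_{L^\infty}+\|z_2\|_{L^\infty}+\|\operatorname{curl}z_2\|_{L^{2N}}<\infty.$$
*Put $(v,\pi)=(z_1-z_2,\pi_1-\pi_2)$. Assume $\|v\|_{H^s}\le M$, and either $\|v\|_E\le\varepsilon$ or $\|v\|_{H^{1/2}(\Gamma)}+\|\sigma(v,\pi)n\|_{H^{-1/2}(\Gamma)}\le\varepsilon$. If $L\ge C\,\mathrm{Re}^{2\gamma}$, then*
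$$\|v\|\le \frac{CM}{L^{s/\gamma}},\qquad \|\nabla v\|+\|\pi-\pi_*\|\le \frac{CM}{L^{(s-1)/\gamma}}.$$
*The constant $C$ is independent of $\mathrm{Re}$.*

The number $\mathrm{Re}$ is finite for $H^2$ solutions when $N\le3$. Viscosity $\nu$ is covered by applying the result to $(z_i/\nu,\pi_i/\nu^2)$.

### 1.3 Sharpness

**Theorem 4.** *Let $\Omega\subset\{x_1>0\}$ be Lipschitz with $0\in\partial\Omega$, and let $E$ or $\Gamma$ lie in $\{x_1>2t_*\}$ for some $t_*>0$. (Any $E\Subset\Omega$ is in this position after a rigid motion.) For $s\ge1$ there is $c>0$ with the following property.*

*For every $\mathfrak m\ge1$ and all sufficiently small $\varepsilon$, there is a smooth solution of (1) with $f=0$, $d=0$, $z_2=0$ and $\|z_1\|_{L^\infty}\le\mathfrak m$, whose data are at most $\varepsilon$, and such that*
$$\|v\|_{H^s}+\|p\|_{H^{s-1}}\le M=1,\qquad \|v\|\ge c\Big(\frac{e^{c\mathfrak m}}L\Big)^{s},\qquad\|\nabla v\|\ge c\Big(\frac{e^{c\mathfrak m}}L\Big)^{s-1}.$$
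*The exponent $s-1$ for the pressure cannot be increased either.*

**Theorem 5.** *Let $N=2$ and $s\ge1$, and let $\omega(t)/\sqrt t$ be nonincreasing. Let $\Omega\subset B(0,1/4)$ be Lipschitz, with $0\in\partial\Omega$ and $x_1\ge c_0|x|\,\omega(|x|)$ in $\Omega$ for some $c_0>0$. Let $E\Subset\Omega$. There are $\lambda',c>0$ such that, for all small $\delta$, some nonzero harmonic divergence-free field $v$ satisfies*
$$\|v\|\ge c\delta^s\|v\|_{H^s},\qquad \|v\|_E\le e^{-c/\Psi_{\lambda'}(\delta)}\|v\|.$$

Theorem 5 applies to a convex domain of modulus $C\omega$ bounded near $0$ by $x_1=\int_0^{|x_2|}\omega$. With $M=\|v\|_{H^s}$ and $\varepsilon=\|v\|_E$, it gives
$$L^s\|v\|/M\ge c\big(\delta/\Psi_{\lambda'}(\delta)\big)^s.$$
The right side is unbounded if $\omega$ is not Dini, so the rate $L^{-s}$ then fails. For constant $\omega$, a loss in the exponent is unavoidable.

### 1.4 What is new

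To my knowledge, the following are new for (1):

- the optimal exponents, for every $s\ge1$;
- the results in Dini and Lipschitz domains, and the necessity of the Dini condition;
- observation on measurable sets, with rough coefficients;
- the necessity of exponential growth in $\mathfrak m$;
- the absence of this growth for Navier–Stokes solutions.

A single-exponential *upper* bound, with the rates in (2), can already be extracted from the proof in [BCD]. I do not claim that the threshold $\mathrm{Re}^2$ or the Lipschitz value of $\gamma$ is optimal. As in [BCD], the drift $z_1$ in Theorem 4 need not be divergence free.

There are two further consequences. First, inserting (6) and $\|u\|_{\partial\Omega}^2\le C\|u\|\|u\|_{H^1}$ in the proof of [BCD, Theorem 1.4] raises the exponent for Robin and Navier coefficients from $1/4$ to $1/2$. Second, Theorem 1 applied to $v=u\,e_{N+1}$, $p=0$ in $\Omega\times(0,1)$ gives single-logarithmic stability for $H^1$ solutions of $-\Delta u+X\cdot\nabla u+qu=f$ in any Lipschitz domain, where $X\in L^\infty$ and $q\in L^r$. This answers the question in [CT] when the principal part is the Laplacian.

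**Sources of the methods.** Factoring the Stokes system through a Dirac operator is classical in Clifford analysis. Convexified singular weights are used as in [KT, KLW]. The cube induction follows Logunov and Malinnikova [LM], and its base case follows Garofalo and Lin [GL]. The extension of Cauchy data follows [ARRV]. Weights built from the distance to the boundary appear in [Bo]. Switching between decaying modes goes back to Pliś [Pl] and Meshkov [Me].

## 2. Preliminaries

Constants $C,c>0$ never depend on $a$, $b$, $\delta$ or the solution. On a bounded Lipschitz domain $S$ we use Nečas's inequality $\|p-p_S\|_S\le C\|\nabla p\|_{H^{-1}(S)}$, and Hardy's inequality $\|\phi/\operatorname{dist}(\cdot,\partial S)\|_S\le C\|\nabla\phi\|_S$ for $\phi\in H_0^1(S)$.

### 2.1 Reduction and a Caccioppoli inequality

Call a solution of (3) *reduced* if $d=0$ and $f\in L^2$.

For a general solution, write $f=f_0+\operatorname{div}f_1$ with $\|f_0\|+\|f_1\|\le C\|f\|_{H^{-1}}$. Extend $f_0,f_1$ by zero to a large ball, and extend $d$ by a constant so that its mean vanishes. The Dirichlet Stokes problem in the ball with these data has a solution $(v_0,p_0)$, and
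$$\|v_0\|_{H^1}+\|p_0\|\le C\varepsilon,\qquad\|\mathcal Bv_0\|\le Cm^2\varepsilon. \tag{7}$$
Then $(v-v_0,p-p_0)$ is reduced, with source $-\mathcal Bv_0$. This needs no regularity of $\partial\Omega$.

By (4), for open $S\subset\Omega$ and $\phi\in H^1_0(S)$,
$$\Big|\int\mathcal Bv\cdot\phi\Big|\le Cm\int|\nabla v||\phi|+\|v\|_S\big(m\|\nabla\phi\|+m^2\|\phi\|\big). \tag{8}$$

**Lemma 6.** *If $(v,p)$ is reduced and $B_{2r}\subset\Omega$, then*
$$r\|\nabla v\|_{B_r}+r\|p-p_{B_r}\|_{B_r}\le C(1+mr)^2\big(\|v\|_{B_{2r}}+r^2\|f\|_{B_{2r}}\big).$$

*Proof.* Rescaling to unit radius replaces $(a,b)$ by $(ar,br)$. Put $\bar m=1+mr$. For $1\le t\le2$, Nečas's inequality and (8) give
$$\|p-p_{B_t}\|_{B_t}\le CY_t,\qquad Y_t:=\bar m\|\nabla v\|_{B_t}+\bar m^2\|v\|_{B_2}+\|f\|_{B_2}.$$
For $1\le t<t'\le2$, test the equation with $\chi^2v$, where $\chi$ is a cutoff between $B_t$ and $B_{t'}$. This gives
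$$\|\nabla v\|_{B_t}^2\le\frac{CY_{t'}\|v\|_{B_2}}{t'-t}\le\frac12\|\nabla v\|_{B_{t'}}^2+\frac{C(\bar m\|v\|_{B_2}+\|f\|_{B_2})^2}{(t'-t)^2}.$$
Iterating along $t_j=2-(3/4)^j$ yields $\|\nabla v\|_{B_1}\le C(\bar m\|v\|_{B_2}+\|f\|_{B_2})$. This also bounds $Y_1$. ∎

### 2.2 From the Dirac operator to the Stokes system

Let $\mathcal C$ be the real Clifford algebra with generators satisfying $e_je_k+e_ke_j=2\delta_{jk}$. Declare its standard monomials orthonormal, and identify $\xi\in\mathbb R^N$ with $\sum\xi_je_j$. Left multiplication by $e_j$ is symmetric. Hence $|\xi u|=|\xi||u|$, and left multiplication by $e_je_k$ is skew for $j\ne k$.

The operator $D=\sum e_j\partial_j$ satisfies $D^2=\Delta$, and $\|Du\|=\|\nabla u\|$ for compactly supported $u$. Moreover,
$$\xi D=\xi\cdot\nabla+S_\xi,\qquad S_\xi=\sum_{j<k}e_je_k(\xi_j\partial_k-\xi_k\partial_j). \tag{9}$$

For a reduced solution put $U=Dv-p$. Since $\operatorname{div}v=0$,
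$$|Dv|=|\operatorname{curl}v|,\qquad|U|^2=|\operatorname{curl}v|^2+p^2,\qquad DU=\mathcal Bv-f.$$
In particular $U\in H^1_{\rm loc}$.

**Lemma 7.** *Let $\mathcal O\subset\Omega$ be open, let $\Phi\in C^1(\mathcal O)$, and let $\mu>0$ be continuous on $\mathcal O$. Suppose that*
$$\|\mu^{(j+1)/2}e^\Phi u\|\le C_0\|\mu^{j/2}e^\Phi Du\|\qquad\text{for }j=0,1\text{ and }u\in C_c^\infty(\mathcal O;\mathcal C). \tag{10}$$
*There are $C_1$ and $C$, depending only on $N$ and $C_0$, such that if*
$$\mu\ge C_1(a|\nabla\Phi|+m^2)\quad\text{on }\mathcal O, \tag{11}$$
*then every reduced solution and every $\chi\in C_c^\infty(\mathcal O)$ satisfy*
$$\|\mu e^\Phi\chi v\|+\|\sqrt\mu\, e^\Phi\chi p\|\le C\mathcal R, \tag{12}$$
*where $\mathcal R=\|e^\Phi\chi f\|+\big\|e^\Phi|\nabla\chi|(\sqrt\mu\,|v|+|\nabla v|+|p|)\big\|$.*

*Proof.* By density, (10) holds for compactly supported $H^1$ functions. Put $w=e^\Phi\chi v$ and $X=\|\sqrt\mu\, e^\Phi\chi U\|$. Then $\|\sqrt\mu\, e^\Phi D(\chi v)\|\le X+\mathcal R$, so (10) with $j=1$ gives
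$$\|\mu w\|\le C_0(X+\mathcal R).$$
By (11),
$$a\|\nabla w\|=a\|Dw\|\le a\|e^\Phi D(\chi v)\|+a\||\nabla\Phi|w\|\le CC_1^{-1/2}(X+\mathcal R).$$
Using (4) and then (11),
$$\begin{aligned}\|e^\Phi\chi\mathcal Bv\|&\le2a\|\nabla w\|+a\||\nabla\Phi|w\|+a\|e^\Phi|\nabla\chi|v\|+b\|e^\Phi\chi U\|+b^2\|w\|\\&\le CC_1^{-1/2}(X+\mathcal R).\end{aligned}$$
Finally, (10) with $j=0$ and $u=\chi U$ gives $X\le C_0\|e^\Phi\chi\mathcal Bv\|+C\mathcal R$. For large $C_1$ we obtain $X\le C\mathcal R$, and (12) follows. ∎

## 3. Interior propagation from measurable sets

In §§3.1–3.2, $\Omega$ is any bounded open set, $(v,p)$ is reduced, and constants depend only on $N$. To handle the source, define
$$G(x)=\varepsilon^2+\int_\Omega\frac{|f(y)|^2}{|x-y|^{N-1}}\,dy,\qquad F=|v|^2+G,\qquad I(S)=\Big(\int_SF\Big)^{1/2}.$$
Let $\beta=1+1/N$. For every ball $B=B(x,r)$,
$$\big((G^\beta)_B\big)^{1/\beta}\le C\inf_BG,\qquad \int_BG\ge cr\int_\Omega\frac{|f(y)|^2\,dy}{(1+|y-x|/r)^{N-1}}. \tag{13}$$
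The first inequality holds uniformly for translates of $|x|^{1-N}$, because $\beta(N-1)<N$. It passes to $G$ by Minkowski's inequality. The second follows from $|z-y|\le r+|y-x|$ for $z\in B$.

Lemma 6 and (13) give, for $r\le1$,
$$r\|\nabla v\|_{B_r}+r\|p-p_{B_r}\|_{B_r}\le C(1+mr)^2I(B_{2r}). \tag{14}$$

### 3.1 A doubling inequality

**Lemma 8.** *There is $a_0=a_0(N)\in(0,1/10)$ such that, for concentric balls with $B_{10R}\subset\Omega$, $aR\le a_0$ and $0<r\le R$,*
$$\log\frac{I(B_{2r})}{I(B_r)}\le C\Big(1+(bR)^2+\log\frac{I(B_{10R})}{I(B_{2R})}\Big).$$

*Proof. Step 1: the weight.* Centre the balls at $0$ and put $t=-\log|x|$. By (9), $xD=-\partial_t+S_x$, where $S_x$ is independent of $t$ and symmetric on $L^2(\mathbb S^{N-1};\mathcal C)$.

Given a smooth $h(t)$ and $u\in C_c^\infty(\mathbb R^N\setminus\{0\};\mathcal C)$, put $h_1=h-(N-2)t/2$ and $w=e^{h_1}u$. Then
$$\begin{aligned}\int e^{2h}|Du|^2dx&=\iint|-\partial_tw+(S_x+h_1')w|^2\,dt\,d\theta\\&\ge-2\iint\partial_tw\cdot(S_x+h_1')w\,dt\,d\theta=\int\frac{h''}{|x|^2}e^{2h}|u|^2dx.\end{aligned} \tag{15}$$

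On $\mathcal O=\{r/4<|x|<5R\}$ take
$$\Phi=h=T\Big(t+\frac{\varsigma}{10}\Big),\qquad\varsigma=\frac{|x|}R+\frac r{|x|},\qquad\mu=\frac{h''}{|x|^2}=\frac{T\varsigma}{10|x|^2}.$$
Here $T/2\le h'\le3T/2$, and $\log\mu$ is convex in $t$. Applying (15) to $h$ and to $h+\frac12\log\mu$ gives (10) with $C_0=1$.

Also $\mu\ge|\nabla\Phi|/(15R)$ and $\mu\ge T/(50R^2)$. So (11) holds if $a_0$ is small and $T\ge C(1+(bR)^2)$.

*Step 2: the cutoff.* Let $W(\tau)$ be the value of $|x|^{-2}e^\Phi$ on $|x|=\tau$. For large $T$ and $r/4\le\tau\le\tau'\le5R$,
$$(\tau/\tau')^{2T}\le W(\tau')/W(\tau)\le(\tau/\tau')^{T/2}. \tag{16}$$
Choose $0\le\chi\le1$ with $\chi=1$ on $\{r/2\le|x|\le4R\}$ and $|\nabla\chi|\le C/|x|$. Normalize $p_{B_{r/2}}=0$, and put $\mathcal A=B_{2R}\setminus B_R$.

For $T\ge N$, (13) and $h'\ge T/2$ give $\|e^\Phi\chi f\|\le CW(r/4)I(B_r)$. We also have
$$\|p\|_{B_{5R}}\le C\|p-p_{B_{5R}}\|_{B_{5R}}+C\|p\|_{\mathcal A}.$$
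Using (14) at radii $r/2$ and $5R$, we obtain
$$\mathcal R\le CT\,W(r/4)I(B_r)+CW(4R)\big(T\,I(B_{10R})+R\|p\|_{\mathcal A}\big).$$
The left side of (12) is at least
$$cT\,W(2r)\|v\|_{B_{2r}\setminus B_r}+cT\,W(2R)\|v\|_{B_{2R}\setminus B_r}+cW(2R)R\|p\|_{\mathcal A}.$$
By (16), the pressure term in $\mathcal R$ is absorbed when $T$ is large.

For $\tau\in\{2r,2R\}$, (13) gives $\|v\|_{B_r}+(\int_{B_\tau}G)^{1/2}\le C(\tau/r)^{N/2}I(B_r)$, and (16) gives $W(\tau)(\tau/r)^{N/2}\le W(r/4)$. Adding these terms,
$$W(2r)I(B_{2r})+W(2R)I(B_{2R})\le CW(r/4)I(B_r)+CW(4R)I(B_{10R}).$$

*Step 3: the choice of $T$.* Take $T=C'\big(1+(bR)^2+\log(I(B_{10R})/I(B_{2R}))\big)$ with $C'$ large. By (16), the last term is at most $W(2R)I(B_{2R})$. Hence $I(B_{2r})\le C8^{2T}I(B_r)$. ∎

### 3.2 A reverse Jensen inequality

Fix an odd integer $\kappa>1+20\sqrt N$. For $S\subset\Omega$ of positive measure put
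$$J(S)=b^2+\log\frac{I(\Omega)}{I(S)}\ge1.$$

**Lemma 9.** *If $Q_0$ is a cube with $\kappa Q_0\subset\Omega$ and $a\operatorname{diam}Q_0\le a_0$, then*
$$\frac1{|Q_0|}\int_{Q_0}\log^+\frac{F_{Q_0}}{F}\le CJ(Q_0).$$

*Proof.* For cubes $Q\subset Q_0$ define
$$\mathcal N(Q)=(b\operatorname{diam}Q)^2+\sup_{x\in Q,\ 0<r\le\operatorname{diam}Q}\log\frac{I(B(x,2r))}{I(B(x,r))}.$$
This is monotone under inclusion. Lemma 8 with $R=\operatorname{diam}Q$ gives
$$\mathcal N(Q)\le C_*\Big(1+(b\operatorname{diam}Q)^2+\log\frac{I(\kappa Q)}{I(Q)}\Big). \tag{17}$$
In particular $\mathcal N(Q_0)\le CJ(Q_0)$.

Subdivide $Q_0$ repeatedly, each cube into $K^N$ equal children, with $K\ge3$ odd. Repeatedly doubling the ball inscribed in a child $Q'$ of $Q$ gives
$$\log\frac{I(Q)}{I(Q')}\le C(\log K)\,\mathcal N(Q). \tag{18}$$

*Step 1: for suitable $K$ and $\mathcal N_0$, every $Q$ with $\mathcal N(Q)>\mathcal N_0$ has a child with $\mathcal N(Q')\le\mathcal N(Q)/2$.*

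Suppose that $Q$ has no such child. By (17), every child satisfies
$$\log\frac{I(\kappa Q')}{I(Q')}\ge\Big(\frac1{2C_*}-\frac1{K^2}\Big)\mathcal N(Q)-1.$$
Take $K^2\ge8C_*$ and $\mathcal N_0=8C_*(1+N\log\kappa)$. If $\kappa Q'\subset Q$, then one of the $\kappa^N$ children $Q''$ forming $\kappa Q'$ satisfies
$$\log\frac{I(Q'')}{I(Q')}\ge\frac{\mathcal N(Q)}{4C_*}.$$
Starting from the central child, we can repeat this move $\lfloor K/\kappa\rfloor$ times inside $Q$. By (18), $\lfloor K/\kappa\rfloor/(4C_*)\le C\log K$. We fix $K$ so large that this is false.

*Step 2: cubes of large index.* Call $Q$ *active* if $\mathcal N(Q)>\mathcal N_0$. Let $\Sigma_n$ be the sum of $|Q|\mathcal N(Q)$ over the active cubes of generation $n$. By Step 1 and monotonicity,
$$\Sigma_{n+1}\le(1-\tfrac12K^{-N})\Sigma_n.$$
Hence almost every $x$ lies in a maximal inactive cube $Q(x)$. Summing (18) over the ancestors of $Q(x)$ gives
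$$\int_{Q_0}\log^+\frac{F_{Q_0}}{F_{Q(x)}}\,dx\le C\sum_n\Sigma_n\le C|Q_0|\,\mathcal N(Q_0). \tag{19}$$

*Step 3: cubes of bounded index.* Let $Q$ be inactive. Its descendants are then inactive too. By (18), its children satisfy $F_{Q'}\ge c_1F_Q$ for some $c_1\in(0,1)$. Since $m\operatorname{diam}Q\le C$ and the doubling ratios are bounded, Sobolev's inequality, (14) and (13) give
$$((F^\beta)_Q)^{1/\beta}\le CF_Q.$$

Select the maximal descendants $Q'$ with $F_{Q'}<F_Q/2$, and let $Y$ be their union. Then $\int_{Q\setminus Y}F\ge\frac12\int_QF$, so Hölder's inequality gives $|Q\setminus Y|\ge c_2|Q|$. Almost everywhere on $Q\setminus Y$ we have $F\ge F_Q/2$. Each selected cube has $F_{Q'}\ge c_1F_Q/2$, by maximality.

Iterating inside the selected cubes,
$$|\{x\in Q:F(x)<(c_1/2)^nF_Q\}|\le(1-c_2)^n|Q|.$$
Thus $\int_Q\log^+(F_Q/F)\le C|Q|$. Sum this over the maximal inactive cubes and add (19). ∎

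### 3.3 The interior estimate

In case (I) we shrink $E$ so that $E\Subset\Omega$, and add a constant to $p$ so that $p_E=0$. This is harmless in Theorem 1, because $\|p-p_\Omega\|\le\|p-p_E\|$.

**Proposition 10.** *Let $(v,p)$ solve (3) with data (I) or (B), and let $\Omega'\Subset\Omega$ be open. There is $C=C(\Omega,\Omega',E\text{ or }\Gamma)$ such that, for $0<\eta\le1$,*
$$\|v\|_{H^1(\Omega')}+\|p\|_{\Omega'}\le\eta\|v\|+\big(e^{b^2}/\eta\big)^{e^{Ca}}\varepsilon.$$
*In case (I), $\Omega$ may be any bounded connected open set.*

*Proof. Case (I).* By (7), it suffices to treat a reduced solution with $p_E=0$ and $\|f\|+\|v\|_E\le Cm^2\varepsilon$. For such a solution,
$$I(E)\le Cm^2\varepsilon,\qquad I(\Omega)\le\|v\|+Cm^2\varepsilon. \tag{20}$$
Enlarge $\Omega'$ so that it is smooth, connected and contains $\overline E$. Let $R=c/a$, with $c$ small depending on the geometry.

In a grid of side $2R$, some cube $Q_0$ has $|E\cap Q_0|\ge|Q_0||E|/|\Omega|$. Put $E_0=E\cap Q_0$. Jensen's inequality and Lemma 9 give
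$$\log\frac{F_{Q_0}}{F_{E_0}}\le\frac1{|E_0|}\int_{E_0}\log\frac{F_{Q_0}}F\le CJ(Q_0).$$
Hence $J(E)\le CJ(Q_0)\le CJ(B(x_0,R))$, where $x_0$ is the centre of $Q_0$.

For $x,y\in\Omega'$ with $|x-y|\le R$, Lemma 8 with $r=R$ gives
$$J(B(x,R))\le CJ(B(x,2R))\le CJ(B(y,R)).$$
Every $y\in\Omega'$ is reached from $x_0$ in at most $Ca$ such steps. Therefore $J(B(y,R))\ge\theta J(E)$ with $\theta=e^{-Ca}$, and so
$$I(B(y,R))\le e^{b^2}I(E)^\theta I(\Omega)^{1-\theta}.$$

Cover $\Omega'$ by $Ca^N$ balls of radius $R/2$ and use (14) on each. Then use (8) and Nečas's inequality on $\Omega'$. For every $0<\eta'\le1$ we get
$$\begin{aligned}\|v\|_{H^1(\Omega')}+\|p\|_{\Omega'}&\le m^Ce^{b^2}\big(I(E)^\theta I(\Omega)^{1-\theta}+\varepsilon\big)\\&\le m^Ce^{b^2}\big(\eta'I(\Omega)+(\eta')^{-1/\theta}I(E)+\varepsilon\big).\end{aligned}$$
Choose $\eta'=\eta\, m^{-C}e^{-b^2}$. The claim follows from (20) and $m\le e^{ab^2}$.

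*Case (B).* Take a coordinate cylinder $Z$ centred on $\Gamma$ with $\overline Z\cap\partial\Omega\subset\Gamma$, and put $\widetilde\Omega=\Omega\cup Z$. Choose $w\in H^1(\mathbb R^N)$ with trace $v$ on $Z\cap\partial\Omega$ and $\|w\|_{H^1}\le C\varepsilon$. On $Z\setminus\overline\Omega$, extend $(v,p)$ by $(w,0)$ and the coefficients by zero.

The extension $(\tilde v,\tilde p)$ lies in $H^1(\widetilde\Omega)\times L^2(\widetilde\Omega)$, condition (4) still holds, and $\|\operatorname{div}\tilde v\|_{\widetilde\Omega}\le C\varepsilon$. For $\phi\in C_c^\infty(\widetilde\Omega)$, Green's formula gives
$$\int_{\widetilde\Omega}\big(\sigma(\tilde v,\tilde p):\nabla\phi+\mathcal B\tilde v\cdot\phi\big)=\int_\Omega(f-\nabla d)\cdot\phi+\langle\sigma(v,p)n,\phi\rangle+\int_{Z\setminus\Omega}\sigma(w,0):\nabla\phi.$$
The right side is at most $C\varepsilon\|\phi\|_{H^1}$. So $(\tilde v,\tilde p)$ solves (3) in $\widetilde\Omega$ with a source of $H^{-1}$ norm at most $C\varepsilon$.

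Apply case (I) in $\widetilde\Omega$, with $E$ a ball compactly contained in $Z\setminus\overline\Omega$. On this ball $\tilde p=0$ and $\|\tilde v\|_E\le C\varepsilon$. ∎

## 4. A Carleman estimate in the boundary layer

Now let $\Omega$ have modulus $\omega$. Put $\rho_0=\operatorname{dist}(\cdot,\partial\Omega)$ and $k(t)=\omega(t)/t$. By concavity, $|k'|\le k/t$ a.e.

**Lemma 11.** *There are $\rho\in C^\infty(\Omega)$ and $t_0\in(0,1)$ such that $\rho_0/2\le\rho\le2\rho_0$, the set $\{\rho>t_0\}$ is nonempty, and*
$$c\le|\nabla\rho|\le C,\qquad|\nabla^2\rho|\le Ck(\rho)\qquad\text{on }\{\rho<t_0\}.$$

*Proof.* For $x$ near $\partial\Omega$, the function $\rho_0$ has two properties on $B_x=B(x,\rho_0(x)/2)$.

First, $\partial_e\rho_0\ge c$ a.e., where $e$ is the vertical direction of a chart. Indeed, $\Omega$ is locally invariant under translation by a cone about $e$. So $\rho_0(y+te)\ge\rho_0(y)+ct$ for small $t>0$.

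Second, the essential oscillation of $\nabla\rho_0$ on $B_x$ is at most $C\omega(\rho_0(x))$. This is trivial if $\omega(0+)>0$. Otherwise $\partial\Omega$ is $C^1$, and $\nabla\rho_0(y)$ is a.e. the inner unit normal at a nearest boundary point. That point lies within $2\rho_0(x)$ of $x$.

Take a Whitney partition of unity $\phi_i$, supported in balls $B(x_i,r_i/4)$ of bounded overlap, with $r_i=\rho_0(x_i)$ and $|\nabla^j\phi_i|\le Cr_i^{-j}$ for $j\le2$. Let $\tilde\rho_i$ be the mollification of $\rho_0$ by an even nonnegative kernel of radius $\tau r_i$. Put $\rho=\sum\phi_i\tilde\rho_i$.

Since $|\tilde\rho_i-\rho_0|\le\tau r_i$, we have $|\rho-\rho_0|\le C\tau\rho_0$, $|\nabla\rho|\le C$, and
$$\partial_e\rho=\sum\phi_i\,\partial_e\tilde\rho_i+\sum(\tilde\rho_i-\rho_0)\partial_e\phi_i\ge c-C\tau.$$
Fix $\tau$ small. The construction reproduces affine functions, and on $B_x$ the function $\rho_0$ is within $C\rho_0(x)\,\omega(\rho_0(x))$ of an affine function. This gives the bound on $\nabla^2\rho$. ∎

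Let $0<\delta\le\min(m^{-2},t_0/8)$, and let $\lambda,T\ge1$. On $[\delta,t_0]$ define
$$\Lambda(t)=\lambda\Big(a+k(t)+\frac\delta{t^2}\Big),\qquad h'(t)=\frac T\delta\exp\int_\delta^t\Lambda,\qquad h(\delta)=0.$$
The first term of $\Lambda$ will absorb the drift, and the second the curvature of the level sets of $\rho$. The third supplies convexity of order $\delta^{-2}$ at the cutoff, so that no power of $\delta$ is lost there.

Since $\Lambda\le C\lambda/\delta$, for $T\ge C\lambda$ we have
$$h''=\Lambda h'\ge\max\{\lambda(a+k)h',\,T/t^2\},\qquad\Lambda\le\frac{C\lambda}Th'\le h',\qquad\frac Tt\le h',\qquad|\Lambda'|\le\frac{2\Lambda}t. \tag{21}$$

**Lemma 12.** *There is $\lambda=\lambda(\Omega,\omega)$ such that, for all $T\ge T_0(\Omega,\omega)$, the functions $\Phi=h(\rho)$ and $\mu=h''(\rho)$ satisfy (10) and (11) on $\mathcal O=\{\delta<\rho<t_0\}$. The constant $C_0$ depends only on $\Omega$ and $\omega$.*

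*Proof.* In this proof constants are independent of $\lambda$ and $T$, and $h',k,\Lambda$ are evaluated at $\rho$. Put $\xi=\nabla\rho$, $w=e^\Phi u$ and $P=e^\Phi Du=Dw-h'\xi w$. By (9),
$$\xi P=\xi\cdot\nabla w+(S_\xi w-h'|\xi|^2w).$$
Therefore
$$C\|P\|^2\ge2\int(\xi\cdot\nabla w)\cdot S_\xi w-2\int h'|\xi|^2(\xi\cdot\nabla w)\cdot w. \tag{22}$$
The second term, with its sign, equals
$$\int\operatorname{div}(h'|\xi|^2\xi)\,|w|^2\ge\int(c\mu-Ckh')|w|^2.$$

The first term of (22) is a sum of integrals $\pm2\int\xi_i\xi_j\,\partial_iw\cdot\mathsf J\partial_lw$, with $\mathsf J$ constant and skew. For such $\mathsf J$,
$$2\,\partial_iw\cdot\mathsf J\partial_lw=\partial_i(w\cdot\mathsf J\partial_lw)-\partial_l(w\cdot\mathsf J\partial_iw).$$
After integration by parts, the first term is thus at most $C\int k|w||\nabla w|$ in absolute value.

Put $g=(k/h')^{1/2}$. By (21), $g\le C$ and $|\nabla g|\le Cgh'$. Hence
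$$\|g\nabla w\|\le\|D(gw)\|+\||\nabla g|w\|\le C\|P\|+C\|gh'w\|.$$
Since $k=g^2h'$, it follows that
$$\int k|w||\nabla w|\le\|gh'w\|\,\|g\nabla w\|\le C\|P\|^2+C\int kh'|w|^2.$$
Because $kh'\le\mu/\lambda$, (22) now gives $(c-C/\lambda)\int\mu|w|^2\le C\|P\|^2$. For large $\lambda$ this is (10) with $j=0$.

By (21),
$$|\nabla\sqrt\mu|\le C\sqrt\mu\,(\Lambda+1/\rho)\le C(\lambda/T)^{1/2}\mu.$$
Apply the case $j=0$ to $\sqrt\mu\,u$. For large $T/\lambda$ the commutator is absorbed, which gives the case $j=1$.

Finally, $\mu\ge\lambda ah'$, $|\nabla\Phi|\le Ch'$ and $m^2\le1/\delta\le h'$. So (11) holds for large $\lambda$. ∎

## 5. Proof of the upper bounds

### Proof of Theorem 1

Fix $\lambda$ as in Lemma 12. Constants may now depend on $\lambda$, but not on $T$ until $T$ is fixed in Step 4. Keep the normalization of §3.3. Put $\Omega'=\{\rho>t_0/4\}$ and
$$Y=\|v\|+\delta\|\nabla v\|+\delta\|p\|,\qquad Z=m^2\varepsilon+\|v\|_{H^1(\Omega')}+\|p\|_{\Omega'},\qquad A=\frac{e^{2\lambda a}}{\Psi_\lambda(\delta)}.$$
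By (7), in Steps 1 and 2 it suffices to treat a reduced solution with $\|f\|\le Cm^2\varepsilon$.

*Step 1: away from the boundary layer.* We claim that
$$\|v\|_{\{\rho>3\delta\}}\le Ce^{-T}Y+Ce^{2TA}Z. \tag{23}$$
Use (12) with a cutoff $\chi$ equal to $1$ on $\{2\delta\le\rho\le t_0/2\}$. Choose it with $|\nabla\chi|\le C/\delta$ on $\{\rho<2\delta\}$ and $|\nabla\chi|\le C$ elsewhere.

On $\{\delta<\rho<2\delta\}$ we have $\sqrt\mu\le h'\le CT/\delta$. On all of $\mathcal O$, each of $h$, $h'$ and $\sqrt\mu$ is at most $TA$. Therefore
$$\mathcal R\le CT\delta^{-2}e^{h(2\delta)}Y+Ce^{2TA}Z.$$
The function $t^{-2}e^{h(t)}$ is increasing, and $h(3\delta)\ge h(2\delta)+T$. By (21),
$$\mu e^\Phi\ge cT\delta^{-2}e^{h(2\delta)+T}\qquad\text{on }\{3\delta\le\rho\le t_0/2\}.$$
This proves (23), since $\{\rho>t_0/2\}\subset\Omega'$.

*Step 2: the pressure.* By (8) and Hardy's inequality,
$$\|\nabla p\|_{H^{-1}}\le C\big(\|\nabla v\|+m\|\rho_0\nabla v\|+m^2\|v\|+\|f\|\big).$$
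Cover $\{\rho_0>3/m\}$ by balls of radius $1/m$ whose doubles have bounded overlap. Lemma 6 on these balls gives
$$m\|\rho_0\nabla v\|\le3\|\nabla v\|+C(m^2\|v\|+\|f\|).$$
Nečas's inequality gives $\|p\|\le C\|\nabla p\|_{H^{-1}}+C\|p\|_{\Omega'}$. Since $\delta m^2\le1$,
$$Y\le C(\|v\|+\delta\|\nabla v\|+Z). \tag{24}$$

*Step 3: the boundary layer.* Every $v\in H^s(\Omega)$ satisfies, for small $\delta$,
$$\|v\|+\delta\|\nabla v\|\le C\|v\|_{\{\rho>3\delta\}}+C\delta^s\|v\|_{H^s}. \tag{25}$$
To prove this, extend $v$ boundedly to $H^s(\mathbb R^N)$. By the cone property, $\Omega$ is covered by balls $B$ of radius $C\delta$ and bounded overlap, each containing a ball $B'\subset\{\rho_0>6\delta\}\cap\Omega$ of radius $\delta$.

The Bramble–Hilbert lemma gives a polynomial $P$ of degree less than $s$ with
$$\|v-P\|_B+\delta\|\nabla(v-P)\|_B\le C\delta^s|v|_{H^s(B)}.$$
Here $|\cdot|_{H^s}$ is the top-order seminorm, of Gagliardo type if $s$ is not an integer. Equivalence of norms on polynomials gives $\|P\|_B+\delta\|\nabla P\|_B\le C\|P\|_{B'}$. Hence
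$$\|v\|_B+\delta\|\nabla v\|_B\le C\|v\|_{B'}+C\delta^s|v|_{H^s(B)}.$$
Squaring and summing gives (25).

*Step 4: absorption.* Combine (23)–(25), and fix $T$ so large that the term $Ce^{-T}Y$ is absorbed. This choice is independent of $a$, $b$ and $\delta$. We get
$$Y\le C\delta^s\|v\|_{H^s}+C'e^{2TA}Z.$$
Apply Proposition 10 with $\eta=e^{-2TA}/(2C')$ and absorb $\frac12\|v\|$. Since $m^2\le1/\delta\le A$, the coefficient of $\varepsilon$ is at most $\exp(e^{Ca}A)$. This is (5). ∎

### Proof of Corollaries 2 and 3

Let $\|v\|_{H^s}\le M$. In (5) choose $\delta=(e^{C''a}/L)^{1/\gamma}$, with $C''$ so large that the coefficient of $\varepsilon$ is at most $e^{L/2}$. This $\delta$ is admissible when $L\ge e^{Ca}b^{2\gamma}$. Since $\varepsilon=M/(e^L-1)$, we obtain
$$\|v\|\le \frac{e^{Ca}M}{L^{s/\gamma}},\qquad\|\nabla v\|+\|p-p_*\|\le \frac{e^{Ca}M}{L^{(s-1)/\gamma}}\qquad\text{if }L\ge e^{Ca}b^{2\gamma}. \tag{26}$$

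For system (1), the Hölder and Sobolev inequalities give (4) with $a=b^2=C\mathfrak m$. So (6) holds for $L\ge e^{C\mathfrak m}$. For smaller $L$ it follows from the a priori bound, after enlarging $C$. This proves Corollary 2.

For Corollary 3, write $\mathsf W(z)=\nabla z-\nabla z^T$, so that $(z\cdot\nabla)z=\mathsf W(z)z+\frac12\nabla|z|^2$. With $p=\pi+\frac12(z_1+z_2)\cdot v$, we have
$$-\Delta v+\mathsf W(v)z_1+\mathsf W(z_2)v+\nabla p=0,\qquad\operatorname{div}v=0.$$
This is (3) with $A_1=0$, $|A_2|\le C\,\mathrm{Re}$ and $V=\mathsf W(z_2)$. By the Hölder and Gagliardo–Nirenberg inequalities,
$$\||V|w\|\le C\,\mathrm{Re}\,\|w\|_{L^{2N/(N-1)}}\le C\,\mathrm{Re}\,\|w\|^{1/2}\|w\|_{H^1}^{1/2}\le\|\nabla w\|+C\,\mathrm{Re}^2\|w\|.$$
Thus (4) holds with $a=1$ and $b=C\,\mathrm{Re}$.

Replacing $\pi$ by $p$ multiplies the bound on the Cauchy data by at most $C\,\mathrm{Re}$. This lowers $L$ by at most $\log(C\,\mathrm{Re})\le L/2$, so (26) applies. To return to $\pi$, use $\|\pi-\pi_*\|\le\|p-p_*\|+\mathrm{Re}\,\|v\|$ and $\mathrm{Re}\le L^{1/\gamma}$. ∎

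## 6. Proof of the lower bounds

### Proof of Theorem 4

Write $(t,y)=(x_1,x_2)$. We use planar flows $v=(\partial_y\psi,-\partial_t\psi,0,\dots,0)$. To a mode $\psi=g(t)\cos ky$ we associate the pressure $p=-k^{-1}(g''-k^2g)'\sin ky$. A direct computation gives
$$\Delta v-\nabla p=k^{-1}\big[(\partial_t^2-k^2)^2g\big]\sin(ky)\,e_1.$$
For $g=k^{-2}\theta(t)e^{-kt}$ this becomes
$$\Delta v-\nabla p=k^{-3}e^{-kt}\big[(\partial_t-2k)^2\theta''\big]\sin(ky)\,e_1. \tag{27}$$
The residual vanishes wherever $\theta$ is affine. We use this to pass from one frequency to the next with no residual in the region where $\nabla v$ may degenerate.

*Step 1: the flow.* Let $\alpha=c_0\mathfrak m$, with $c_0$ a small absolute constant. Let $k$ be so large that $\eta=(\alpha/k)^{1/2}$ is small. Define
$$t_0=0,\qquad k_j=ke^{\alpha t_j},\qquad\ell_j=(\alpha k_j)^{-1/2},\qquad t_{j+1}=t_j+\ell_j.$$
Then $t_j\to\infty$, and
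$$\alpha\ell_j=(k_j\ell_j)^{-1}\le\eta,\qquad k_{j+1}\le2k_j,\qquad(k_{j+1}-k_j)\ell_j\le2.$$

Let $\mathcal E$ be continuous, with $\mathcal E(0)=1$ and $\mathcal E'=-k_j\mathcal E$ on $(t_j,t_{j+1})$. Put
$$\mathcal E_j(t)=\mathcal E(t_j)e^{-k_j(t-t_j)},\qquad\psi_j=k_j^{-2}\mathcal E_j(t)\cos k_jy.$$
The $2\times2$ Hessian of $\psi_j$ is $\mathcal E_j$ times an orthogonal matrix. On $[t_j,t_{j+1}]$ we have $\mathcal E_j=\mathcal E$ and $\mathcal E\le\mathcal E_{j+1}\le e^2\mathcal E$.

Fix a smooth nondecreasing function $\vartheta$ that equals $0$ on $[0,\frac14]$, equals $1$ on $[\frac34,1]$, and is affine on $\{\frac1{20}\le\vartheta\le\frac{19}{20}\}$. On $[t_j,t_{j+1}]$ set
$$\psi=(1-\vartheta_j)\psi_j+\vartheta_j\psi_{j+1},\qquad\vartheta_j(t)=\vartheta\big((t-t_j)/\ell_j\big).$$
These pieces join smoothly. Define $p$ mode by mode. On the $j$th slab, with $C_n$ independent of $\alpha$ and $k$,
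$$|\nabla^nv|\le C_nk_j^{n-1}\mathcal E,\qquad|\nabla^np|\le C_nk_j^n\mathcal E\qquad(n\ge0). \tag{28}$$

*Step 2: the drift.* By (27), the residual $\mathcal F=\Delta v-\nabla p$ satisfies
$$|\mathcal F|\le Ck_j^{-1}\ell_j^{-2}\mathcal E=C\alpha\mathcal E.$$
It is supported where $\vartheta_j\le\frac1{20}$ or $\vartheta_j\ge\frac{19}{20}$. There one mode dominates, and the least singular value of the planar matrix $\nabla v$ is at least
$$\Big(\frac{19-e^2}{20}-C\eta\Big)\mathcal E\ge\frac{\mathcal E}2.$$
Define the planar field $z_1=(\nabla v)^{-1}\mathcal F$ near the support of $\mathcal F$, and $z_1=0$ elsewhere. It is smooth, $|z_1|\le C\alpha\le\mathfrak m$, and
$$-\Delta v+(z_1\cdot\nabla)v+\nabla p=0.$$

*Step 3: the norms.* For $t<\ell_0/4$ we have $|v|=k^{-1}e^{-kt}$ and $|\nabla v|=\sqrt2\,e^{-kt}$. Put $Z=\|e^{-kt}\|_{\Omega\cap\{t<\ell_0/4\}}$. Since $|\Omega\cap B(0,1/k)|\ge ck^{-N}$, we have $Z\ge ck^{-N/2}$.

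Use (28), with $k\le k_j\le ke^{\alpha t}$ and $\mathcal E\le e^{-kt}$. For an integer $n\ge1$ and $k\ge2n\alpha$, the region $t\ge\ell_0/4$ contributes at most $C_nk^{n-1}e^{-\sqrt{k/\alpha}/8}$ to $\|v\|_{H^n}+\|p\|_{H^{n-1}}$. For large $k$ this is at most $C_nk^{n-1}Z$. Interpolating between integers, we get
$$\|v\|_{H^s}+\|p\|_{H^{s-1}}\le Ck^{s-1}Z,\qquad\|v\|\ge Z/k,\qquad\|\nabla v\|\ge Z,$$
with $C$ independent of $\alpha$. Divide $(v,p)$ by $Ck^{s-1}Z$. The a priori bound then holds, with $\|v\|\ge ck^{-s}$ and $\|\nabla v\|\ge ck^{1-s}$.

*Step 4: the data.* Given a small $\varepsilon$, choose $k$ by $kt_*e^{\alpha t_*}=4L$. Since $-\mathcal E'/\mathcal E\ge\frac12ke^{\alpha t}$, we have $\mathcal E\le e^{-2L}$ for $t\ge2t_*$. By (28), for large $L$ the normalized data are at most
$$C(\alpha)k^Ce^{-2L}\le e^{-L}\le\varepsilon.$$
Since $k^{-1}=t_*e^{c_0t_*\mathfrak m}/(4L)$, the two lower bounds follow.

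*Step 5: the pressure exponent.* Take $z_1=0$ and $\psi=te^{-kt}\cos(ky+\varphi)$. This is an exact Stokes flow, with $p=-2ke^{-kt}\sin(ky+\varphi)$ and $|\nabla^nv|\le C_nk^ne^{-kt/2}$.

Because $\|e^{-kt}\|\ge ck^{-N/2}$, we have $\|e^{-kt/2}\|\le C\|e^{-kt}\|$ along some sequence $k\to\infty$. For one of the phases $\varphi\in\{0,\pi/2\}$, $\|p\|\ge k\|e^{-kt}\|$. Along the sequence, $|p_\Omega|\le Ck\|e^{-kt/2}\|^2=o(\|p\|)$.

After normalizing to $M=1$, we thus have $\|p-p_*\|\ge ck^{1-s}$, while the data are at most $e^{-ck}$. So the exponent $s-1$ cannot be increased. ∎

### Proof of Theorem 5

Write $\Psi=\Psi_{\lambda'}$. For $\zeta\in\mathbb C\setminus(-\infty,0]$ put
$$g(\zeta)=\zeta\exp\Big(-\lambda'\int_0^1\frac{\omega(t)}{t+\zeta}\,dt\Big).$$
Splitting the integral at $t=|\zeta|$ shows that $|g(\zeta)|$ is comparable to $\Psi(|\zeta|)$ when $|\zeta|\le1$ and $|\arg\zeta|\le3\pi/4$. If $\zeta$ has positive real part, the monotonicity of $\omega$ and of $\omega(t)/\sqrt t$ gives
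$$|\arg g(\zeta)-\arg\zeta|\le\lambda'\int_0^1\frac{|\zeta|\,\omega(t)}{t^2+|\zeta|^2}\,dt\le3\lambda'\omega(|\zeta|).$$

For $x\in\Omega$ and $\delta\le1/4$, put $\zeta=x_1+ix_2+\delta$. Then $\delta\le|\zeta|\le1/2$, and the hypothesis on $\Omega$ gives $\Re\zeta\ge c|\zeta|\,\omega(|\zeta|)$. For small $\lambda'$ it follows that
$$\Re g(\zeta)\ge c\,\omega(|\zeta|)\,\Psi(|\zeta|). \tag{29}$$

Define
$$v_1-iv_2=\exp\big(-g(\zeta)/\Psi(\delta)\big).$$
This function is holomorphic, so $v$ is harmonic and divergence free. We have $|v|\ge c$ on $\Omega\cap B(0,\delta)$, so $\|v\|\ge c\delta$. On $E$, (29) gives $|v|\le e^{-c/\Psi(\delta)}$. Since $\Psi(\delta)\le\delta$, the second assertion follows after decreasing $c$.

Put $u=|\zeta|/\delta\ge1$ and $X=\Psi(|\zeta|)/(u\Psi(\delta))$. Then
$$0\le\log X\le\lambda'\omega(|\zeta|)\log u.$$
Cauchy's estimates give $|g^{(j)}(\zeta)|/\Psi(\delta)\le C_jX\delta^{-j}$ for $j\ge1$. Hence $|\nabla^nv|\le C_n(X/\delta)^n|v|$.

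Where $X\ge e$, we have $X\le u^C$ and $\omega(|\zeta|)\ge1/(\lambda'\log u)$. There (29) gives $|v|\le e^{-cu/\log u}$, and so
$$\int_{\{X\ge e\}}X^{2n}|v|^2\le C_n\delta^2\le C_n\|v\|^2.$$
Thus $\|v\|_{H^n}\le C_n\delta^{-n}\|v\|$ for every integer $n\ge0$. Interpolation gives the first assertion. ∎
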